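\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Prym}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

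\title[Orbifold points and duality in genus three]{Orbifold points and duality for Prym-Teichmüller curves in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give class number formulas for the orbifold points on every component of the Prym-Teichmüller curve $W_D(4)$, for every discriminant $D$, square or not. For square $D$ we also compute the Euler characteristic of each component. Together with the work of Lanneau-Nguyen and Möller, this determines the signature of all these curves with no restriction on $D$.

The main new ingredient is that the bigonal construction commutes with the action of $\GL_2^+(\R)$ on the Prym locus. As a consequence, the two components of $W_D(4)$ for odd $D$ are uniformised by the same Veech group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{flat surface} $(X,\omega)$ is a compact Riemann surface with a non-zero holomorphic $1$-form. The group $\GL_2^+(\R)$ acts on the space $\Omega\M_g$ of flat surfaces of genus $g$. When the stabiliser $\SL(X,\omega)$, called the \emph{Veech group}, is a lattice in $\SL_2(\R)$, the orbit defines a \emph{Teichmüller curve} $\HH/\SL(X,\omega)\to\M_g$.

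McMullen \cite{McM06} used real multiplication on Prym varieties to construct unions of Teichmüller curves $W_D(2g-2)$ for $g=2,3,4$, indexed by the positive discriminants $D$. A component $W$ of one of them is a hyperbolic orbifold. Its genus, its Euler characteristic, its number $C$ of cusps and its numbers $e_n$ of points of order $n$ are related by
\begin{equation}\label{eq:genus}
2-2g(W)=\chi(W)+C(W)+\sum_n e_n(W)\Bigl(1-\frac1n\Bigr).
\end{equation}
In genus $2$ these invariants are known for all $D$ by work of McMullen \cite{McM05}, Bainbridge \cite{Bai07} and Mukamel \cite{Muk14}. For genus $4$, see \cite{TZ19}.

This paper is about the genus $3$ curves $W_D\coloneqq W_D(4)$. Lanneau and Nguyen \cite{LN14} proved that $W_D$ is non-empty if and only if $D\equiv0,1,4\bmod 8$ and $D\notin\{1,4,9,16\}$, and that it then has one component if $D$ is even and two if $D$ is odd. They also counted the cusps. For \emph{non-square} $D$, Möller \cite{Mol14} computed the Euler characteristic, Torres-Teigell and Zachhuber \cite[Thm.~1.1]{TZ18} expressed the number of orbifold points as a count of integral points in certain regions on two quadrics, and Zachhuber \cite{Zac18} showed that the two components are Galois conjugate, hence homeomorphic.

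Square discriminants correspond to square-tiled surfaces, and there the conjugation $\sqrt D\mapsto-\sqrt D$ is not available. Jeffreys and Matheus \cite{JM26} recently carried the lattice point description of \cite{TZ18} over to this case in order to control the orbifold points, and they proved that the genus tends to infinity.

Our main result is a closed formula that holds for every discriminant and every component. We write $h(\delta)$ for the class number of the imaginary quadratic order of discriminant $\delta$.

\begin{theorem}\label{thm:main}
Let $D>12$ be any discriminant and let $W$ be a component of $W_D$. All orbifold points of $W$ have order $2$ or $3$, and
\[
e_2(W)=\begin{cases}
\frac12h(-D)&\text{if }D\equiv4,8\bmod 16,\\
h(-D/4)&\text{if }D\equiv12\bmod 32,\\
0&\text{otherwise.}
\end{cases}
\]
If $D\equiv0,4\bmod 16$, then $e_3(W)=0$. In all other cases
\[
e_3(W)=\begin{cases}
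\frac12h(-3D)&\text{if }3\nmid D,\\
h(-D/3)&\text{if }D\equiv3\bmod 9,\\
0&\text{if }D\equiv0,6\bmod 9.
\end{cases}
\]
\end{theorem}

Theorem~\ref{thm:main} is assembled from Theorems~\ref{thm:order2} and~\ref{thm:order3}. These also recover the points of order $3$ and $4$ on $W_8$ and the point of order $6$ on $W_{12}$ found in \cite{TZ18}. Class numbers are positive, and $h(\delta)=|\delta|^{1/2+o(1)}$ by Siegel's theorem, so we can read off the following.

\begin{cor}
A component of $W_D$ has no orbifold points if and only if
\begin{itemize}
\item $D\equiv0\bmod 16$, or
\item $D\equiv0,6\bmod 9$ and $D$ is either odd or congruent to $28$ modulo $32$.
\end{itemize}
In all other cases it has $D^{1/2+o(1)}$ orbifold points.
\end{cor}

To treat the components individually we replace Galois conjugation by a geometric symmetry. It gives a stronger conclusion even for non-square $D$: the two components are not only homeomorphic but isomorphic. Let $\Prym\subset\Omega\M_3$ be the locus of Prym forms with a single zero (see Section~\ref{sec:forms}), and let $\Omega W_D\subset\Prym$ consist of the forms that generate $W_D$.

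\begin{theorem}\label{thm:duality}
There is an involution $\tau$ of $\Prym$ that commutes with $\GL_2^+(\R)$ and preserves each $\Omega W_D$.
\begin{enumerate}
\item If $D$ is odd, $\tau$ exchanges the two components of $\Omega W_D$. The two components of $W_D$ are therefore uniformised by the same Veech group.
\item If $D>8$ is even, the Veech group of $W_D$ has index two in a larger lattice.
\end{enumerate}
\end{theorem}

The involution also gives the Euler characteristic of each component for square discriminants. Put $\varphi_2(d)\coloneqq d^2\prod_{p\mid d}(1-p^{-2})$.

\begin{theorem}\label{thm:euler}
Let $d\ge5$ and let $W$ be a component of $W_{d^2}$. Then
\[
\chi(W)=\begin{cases}
-\frac{5}{144}(d-3)\varphi_2(d)&\text{if $d$ is odd,}\\[2pt]
-\frac{5}{96}(d-4)\varphi_2(d)&\text{if $d$ is even.}
\end{cases}
\]
\end{theorem}

Together with \cite{LN14} and \cite{Mol14}, these theorems determine every term of \eqref{eq:genus} for every component of every $W_D$. The first square discriminants are listed in Table~\ref{tab:squares}.

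Let us describe what the proofs owe to earlier work. As in \cite{TZ18}, we find the orbifold points by intersecting $W_D$ with two families of cyclic covers, called there the \emph{Clover} and the \emph{Windmill family}. That paper shows that the first leads to sums of three squares and the second to the Shimura curve of discriminant $6$ (for the latter see also \cite{LS23}). In particular, for non-square $D$ our formula for $e_2$ amounts to their count combined with Gauss's three squares theorem. We rederive what we need about both families in a way that is uniform in $D$, and we identify the points of order $3$ with the full set of CM points of a single discriminant. The formulas then take the same shape as Mukamel's in genus $2$.

On the level of curves, $\tau$ is the bigonal construction, which dualises the Prym variety by results of Pantazis \cite{Pan86} and Barth \cite{Bar87}. Laga \cite{Lag23} applied it to the same family of quartics in his study of Selmer groups. What we add is that it respects the flat geometry. Finally, Theorem~\ref{thm:euler} is proved by counting square-tiled surfaces, as was done in genus $2$ in \cite{EMS03} and \cite{LR06}. Theorem~\ref{thm:duality} allows us to split the total into orbits.

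\section{Prym forms and their symmetries}\label{sec:forms}

Let $\Prym$ be the set of flat surfaces $(X,\omega)$ of genus $3$ such that $\omega$ has a single zero $P$ and $\rho^*\omega=-\omega$ for an involution $\rho$ with $X/\rho$ of genus $1$. The group $\Aut(X,[\omega])$ of automorphisms preserving the line $\CC\omega$ fixes $P$. It is therefore cyclic, and $\rho$ is unique. We write $\PP\Prym$ for the set of pairs $(X,[\omega])$. In this section we prove the following form of \cite[Prop.~2.1]{TZ18}, and then set up the linear algebra of real multiplication.

\begin{prop}\label{prop:orders}
Every point of $\PP\Prym$ has a model
\begin{equation}\label{eq:normal}
x^4-2(p_2y+p_6)x^2+y^3+p_8y+p_{12}=0
\end{equation}
with $P$ at infinity, unique up to $p_k\mapsto s^kp_k$ for $s\in\CC^*$. If the point lies on $W_D$, its orbifold order is $n=\frac12\gcd\{k:p_k\neq0\}$.
\end{prop}

Thus $n$ is even exactly on the \emph{Clover locus} $p_2=p_6=0$, and divisible by $3$ exactly on the \emph{Windmill locus} $p_2=p_8=0$. The only points with $n>3$ are $x^4+y^3+y=0$, where $n=4$, and $x^4+y^3+1=0$, where $n=6$.

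\subsection*{Equations}
Call a pair of polynomials $(l,c)$ \emph{admissible} if $\deg l\le1$, $\deg c=3$, and each of $c$ and $l^2-c$ has simple roots. Let $X_{l,c}$ be the completion of the smooth affine curve
\[
x^4-2l(y)x^2+c(y)=0,\qquad\text{and set}\qquad \omega_{l,c}\coloneqq\frac{\dd y}{x(x^2-l(y))}.
\]

\begin{lemma}\label{lem:model}
The elements of $\Prym$ are exactly the surfaces $(X_{l,c},\omega_{l,c})$ with $(l,c)$ admissible, and $\rho(x,y)=(-x,y)$. The pair $(X,[\omega])$ determines the coordinates up to $(x,y)\mapsto(ax,by+r)$. Such a change multiplies the functions $l(y)$ and $c(y)$ on $X$ by $a^2$ and $a^4$, and the form $\omega_{l,c}$ by $ba^{-3}$.
\end{lemma}

\begin{proof}
Let $(l,c)$ be admissible. Then $(u-l)^2=l^2-c$ is an elliptic curve $E$ with origin $O$ at infinity and holomorphic form $\dd y/(u-l)$. The function $u$ has three simple zeros and a triple pole at $O$. Hence the double cover $x^2=u$ has genus $3$ and a single point at infinity. The form $\omega_{l,c}$ is holomorphic and vanishes to order $4$ at that point.

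Conversely, let $(X,\omega)\in\Prym$, let $\eta\ne0$ be a holomorphic form on $E=X/\rho$, and let $O\in E$ be the image of $P$. The function $x=\eta/\omega$ on $X$ is anti-invariant. Its square is a function $u$ on $E$ with a triple pole at $O$ and simple zeros at the other three branch points. Choose a function $y$ on $E$ whose only pole is a double pole at $O$. Then $E$ has a Weierstraß equation $u^2-2l(y)u+c(y)=0$. The roots of $l^2-c$ are simple because $E$ is smooth, and those of $c$ are simple because the zeros of $u$ are. After rescaling $y$ we have $\eta=\dd y/(u-l)$, that is $\omega=\omega_{l,c}$. The only choices were those of $\eta$ and $y$, and the last assertion is immediate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orders}]
By Lemma~\ref{lem:model} we can make $c$ monic without quadratic term. The remaining changes of coordinates are $(x,y)\mapsto(s^3x,s^4y)$. They multiply $p_k$ by $s^k$ and $\omega$ by $s^{-5}$. So $\Aut(X,[\omega])$ is the group of $2n$-th roots of unity, and it acts faithfully on $\omega$ since $5\nmid 2n$. It is therefore isomorphic to $\SL(X,\omega)\cap\SO(2)$, whose quotient by $\pm1$ is the orbifold group of the point.
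\end{proof}

\subsection*{Real multiplication}
Let $\Lambda=H_1(X,\Z)^-$ be the anti-invariant homology. The intersection form on $\Lambda$ has type $(1,2)$, see \cite[\S2]{TZ18}. Choose a basis $a_1,b_1,a_2,b_2$ with $\langle a_1,b_1\rangle=1$, $\langle a_2,b_2\rangle=2$ and the two pairs orthogonal. The dual lattice $\Lambda^\vee\subset\Lambda_\Q$ then has basis $a_1,b_1,a_2/2,b_2/2$.

The Prym variety is $\Lambda_\R/\Lambda$, where $\Lambda_\R$ is identified with the dual of the space $\Omega(X)^-$ of anti-invariant holomorphic forms. Let $K\subset\Lambda_\R$ be the kernel of $\omega$ and let $S$ be its symplectic complement. Both are complex lines. We denote by $J$ the involution that is $+1$ on $S$ and $-1$ on $K$.

A self-adjoint complex linear map with eigenform $\omega$ preserves $K$ and $S$ and is a real scalar on each. The self-adjoint endomorphisms of the Prym variety with eigenform $\omega$ therefore form the ring
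\[
R(X,\omega)=\End(\Lambda)\cap(\R+\R J).
\]
By definition, $(X,\omega)\in\Omega W_D$ if $\omega$ is an eigenform for proper real multiplication by the quadratic order $\OO_D$, that is, if $R(X,\omega)\cong\OO_D$. Here $\OO_{d^2}=\Z[T]/(T^2-dT)$.

In our basis the self-adjoint endomorphisms of $\Lambda$ are the block matrices $T=\left(\begin{smallmatrix}t_1&2B\\B^*&t_2\end{smallmatrix}\right)$, where $t_1,t_2\in\Z$, $B\in M_2(\Z)$ and $B^*$ is the adjugate of $B$. The elements $2T-\frac12\tr T$ form the lattice
\begin{equation}\label{eq:L}
L=\left\{v=\begin{pmatrix}e&4B\\2B^*&-e\end{pmatrix}: e\in\Z,\ B\in M_2(\Z)\right\},\qquad v^2=e^2+8\det B.
\end{equation}

\begin{lemma}\label{lem:rm}
We have $(X,\omega)\in\Omega W_D$ if and only if $\sqrt D\,J$ is a primitive vector of~$L$.
\end{lemma}

\begin{proof}
The map $T\mapsto v=2T-\frac12\tr T$ identifies $R(X,\omega)/\Z$ with $L\cap\R J$, and $\Z[T]$ has discriminant $v^2$.
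\end{proof}

Let $D$ be odd and write $\sqrt D\,J$ as in \eqref{eq:L}. The endomorphism $(1+\sqrt D\,J)/2$ acts on $\Lambda/2\Lambda^\vee$ as the scalar $(1+e)/2\bmod 2$, and on $\Lambda^\vee/\Lambda$ as the other scalar $(1-e)/2\bmod 2$. We call the first scalar the \emph{spin} of $(X,\omega)$. It is constant on each $\GL_2^+(\R)$-orbit. It is a version of the invariant used in \cite{LN14} and \cite{Zac18}.

\begin{lemma}\label{lem:generators}
The lattice $\Lambda$ is generated by the cycles $\gamma-\rho\gamma$, where $\gamma$ is a path whose endpoints are fixed by $\rho$.
\end{lemma}

\begin{proof}
Lift to $X$ a cell structure on $X/\rho$ whose vertices are the four branch points. Then $\rho$ permutes the edges and the faces freely. Let the cellular cycle $A$ represent a class in $\Lambda$, so that $A+\rho A=\partial F$. The $2$-cycle $\rho F-F$ is anti-invariant while the fundamental class is invariant, so $\rho F=F$ and $F=(1+\rho)F_0$. The cycle $A-\partial F_0$ is then anti-invariant, and hence a combination of the $\gamma-\rho\gamma$ with $\gamma$ an edge.
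\end{proof}

\section{The duality}\label{sec:duality}

In this section we prove Theorem~\ref{thm:duality}. If $(l,c)$ is admissible then so is $(l,l^2-c)$, and we define
\[
\tau(X_{l,c},\omega_{l,c})\coloneqq(X_{l,l^2-c},\omega_{l,l^2-c}).
\]
This is compatible with the changes of coordinates in Lemma~\ref{lem:model}, so $\tau$ is a well-defined involution of $\Prym$. We write $(X',\omega')=\tau(X,\omega)$ and mark with a prime all objects attached to this surface.

\begin{prop}\label{prop:Phi}
There is a homomorphism $\Phi\colon\Lambda\to\Lambda'$, locally constant in $(l,c)$, such that for all $a,b\in\Lambda$
\[
\langle\Phi a,\Phi b\rangle=2\langle a,b\rangle\qquad\text{and}\qquad\int_{\Phi a}\omega'=-\sqrt2\int_a\omega.
\]
Moreover, $\Phi(\Lambda)=2\Lambda'^\vee$ and $\Phi(\Lambda^\vee)=\Lambda'$.
\end{prop}

\begin{proof}
We use coordinates $(z,y)$ on $X'$. Let $\pm x_1,\pm x_2$ be the points of $X$ over a general value of $y$, so that $x_1^2+x_2^2=2l$ and $x_1^2x_2^2=c$. Put
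\[
z_1=\frac{x_1+x_2}{\sqrt2},\qquad z_2=\frac{x_1-x_2}{\sqrt2}.
\]
Then
\begin{equation}\label{eq:z}
z_1^2-l=x_1x_2,\qquad z_2^2-l=-x_1x_2,\qquad z_1z_2=x_1^2-l.
\end{equation}
As $X'$ is given by $(z^2-l)^2=c$, its points over $y$ are $\pm z_1,\pm z_2$.

Consider the correspondence between $X$ and $X'$ that relates $(x,y)$ to $(z,y)$ when $x^2-\sqrt2\,xz+z^2=l(y)$. It sends the point $(x_1)$ to the divisor $(z_1)+(z_2)$. Its transpose sends $(z_1)$ to $(x_1)+(x_2)$ and $(z_2)$ to $(x_1)+(-x_2)$. Let $\Phi$ and $\Phi^t$ be the induced maps on first homology. They are adjoint to each other, intertwine $\rho$ and $\rho'$, and are locally constant in $(l,c)$. The composite correspondence sends $(x_1)$ to $(x_1)-(-x_1)$ plus a full fibre of $y\colon X\to\PP^1$. Hence $\Phi^t\Phi=1-\rho$, which gives the first identity.

By \eqref{eq:z}, the pullback of $\omega'$ under the correspondence, at the point $x_1$, is
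\[
\frac{\dd y}{x_1x_2}\Bigl(\frac1{z_1}-\frac1{z_2}\Bigr)=\frac{-\sqrt2\,x_2\,\dd y}{x_1x_2(x_1^2-l)}=-\sqrt2\,\omega.
\]
This is the second identity.

Now let $\gamma=(x_1(t),y(t))$ be a path between fixed points of $\rho$ whose interior avoids the fibres over the branch values of $y$. Choose $x_2(t)$ continuously and let $\gamma_k'=(z_k(t),y(t))$ for $k=1,2$. At each endpoint either $x_1=0$, and then $z_1=-z_2$, or $y=\infty$, where $X'$ has only one point. So $\gamma_1'-\rho'\gamma_2'$ is a closed cycle, and
\[
\Phi(\gamma-\rho\gamma)=(1-\rho')(\gamma_1'+\gamma_2')=(1-\rho')(\gamma_1'-\rho'\gamma_2').
\]
Every class in $(1-\rho')H_1(X',\Z)$ pairs evenly with $\Lambda'$. By Lemma~\ref{lem:generators} we get $\Phi(\Lambda)\subset2\Lambda'^\vee$. Both lattices have index $4$ in $\Lambda'$, the former by the first identity, so they are equal. Taking duals gives $\Phi(\Lambda^\vee)=\Lambda'$.
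\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The periods of $\omega$ on $\Lambda$ are local coordinates on $\Prym$, and $\GL_2^+(\R)$ acts on them through the target $\CC=\R^2$. In a small family the functions $x$ and $y$ can be chosen continuously. So $\tau$ is continuous, and by Proposition~\ref{prop:Phi} it is given in period coordinates by a constant \emph{real} matrix. For each $q\in\Prym$ we therefore have $\tau(gq)=g\tau(q)$ for all $g$ near the identity. It follows that the set of all $g$ with $\tau(gq)=g\tau(q)$ is open and closed, hence equal to $\GL_2^+(\R)$. In particular, $\SL(X',\omega')=\SL(X,\omega)$.

By Proposition~\ref{prop:Phi}, $\Phi$ maps $K$ to $K'$ and $S$ to $S'$, so $\Phi J=J'\Phi$. Conjugation by $\Phi$ identifies $R(X,\omega)$ with the ring of elements of $\R+\R J'$ that preserve $2\Lambda'^\vee$. A self-adjoint map preserves a lattice if and only if it preserves its dual, so this ring is $R(X',\omega')$. Thus $\tau$ preserves $\Omega W_D$.

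Let $D$ be odd. The map $\Phi/2$ induces an isomorphism $\Lambda/2\Lambda^\vee\to\Lambda'^\vee/\Lambda'$ that intertwines $(1+\sqrt D\,J)/2$ and $(1+\sqrt D\,J')/2$. Hence $\tau$ changes the spin. As there are exactly two components \cite[Thm.~1.1]{LN14}, the spin distinguishes them and $\tau$ exchanges them.

Let $D$ be even and $q\in\Omega W_D$, with Veech group $\Gamma_q$. Since $\Omega W_D$ is a single orbit, $\tau(q)=gq$ for some $g$. This $g$ normalises $\Gamma_q$ and $g^2\in\Gamma_q$, so it suffices to show that $g\in\Gamma_q$ forces $D=8$. If $g\in\Gamma_q$, then $\tau(q)=q$, and $\Phi$ becomes an endomorphism of $\Lambda$ that acts as $-\sqrt2$ on $S$. Being rational, it also has a two-dimensional eigenspace for $\sqrt2$, on which $\omega$ must vanish. So $\Phi=-\sqrt2\,J$, and $D=8$ by Lemma~\ref{lem:rm}.
\end{proof}

\section{Periods of the two families}\label{sec:periods}

By Lemma~\ref{lem:rm}, we have to locate $J$ relative to the lattice $L$ along the Clover and the Windmill locus. The two propositions below should be compared with the period matrices in \cite[\S4]{TZ18}.

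\subsection{The Clover locus}
Let $\mathfrak S_4\subset\SO(3)$ be the group of signed permutation matrices of determinant $1$. Let $\Sigma\subset\R^3$ be the unit sphere with its six points on the coordinate axes removed.

\begin{prop}\label{prop:clover}
The Clover locus is in bijection with $\Sigma/\mathfrak S_4$. The point given by $\nu\in\Sigma$ lies on $W_D$ if and only if $\frac12\sqrt D\,\nu$ is a primitive vector of $\Z^3$. The vectors with stabiliser of order $2$ and $3$ give the points with $n=4$ and $n=6$, respectively.
\end{prop}

\begin{proof}
A point of the Clover locus is a cyclic cover $x^4=-c(y)$. By Proposition~\ref{prop:orders} it is determined by the $j$-invariant of its four branch points. For $\lambda\notin\{0,\infty,\pm1,\pm\ii\}$ we obtain such a point from the plane quartic and the form
\[
w^4=(u^2-\lambda^2v^2)(\lambda^2u^2-v^2),\qquad \omega=(u-\lambda v)\,\theta,\qquad \theta=\frac{u\,\dd v-v\,\dd u}{w^3}.
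\]
The branch points $\pm\lambda^{\pm1}$ have cross-ratio $(\lambda^2-1)^2/(\lambda^2+1)^2$. So $j$ has degree $24$ in $\lambda$, with poles at the six excluded values. It is invariant under the octahedral group with these six vertices, because this group normalises the four-group $\lambda\mapsto\pm\lambda^{\pm1}$. Hence $j$ is the quotient map by the octahedral group. The stereographic projection $\lambda=(\nu_1-\ii\nu_2)/(1-\nu_3)$ now gives the bijection. The last claim holds because $j$ ramifies to order $2$ over $1728$, where $p_{12}=0$, and to order $3$ over $0$, where $p_8=0$.

The space $\Omega(X)^-$ consists of the forms $\ell(u,v)\theta$ with $\ell$ linear. This identifies $\Lambda_\R$ with the $(u,v)$-plane, and $K$ with the line through $(\lambda,1)$. The matrices
\[
g_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad g_2=\begin{pmatrix}0&-\ii\\\ii&0\end{pmatrix},\qquad g_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
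\]
applied to $(u,v)$, define involutions of $X$ that commute with $\rho$ and act on $\Lambda_\R$ as $-g_k$. Thus the $g_k$ are traceless self-adjoint endomorphisms of $\Lambda$, and $2g_k\in L$. They anticommute, and they span the three-dimensional real space of traceless self-adjoint complex linear maps. The involution $\sum\nu_kg_k$ fixes $(\lambda,1)$, so $J=-\sum\nu_kg_k$.

By Lemma~\ref{lem:rm} it remains to show that $m=\sum m_kg_k\in L$, with $m_k\in\R$, forces $m_k\in2\Z$. Let $e(\cdot)$ denote the coordinate $e$ in \eqref{eq:L}. From $(2g_k)^2=4$ we get $e(2g_k)\equiv2\bmod4$. Polarising the quadratic form in \eqref{eq:L} gives
\[
2m_k\equiv e(m)\,e(2g_k)\equiv2e(m)\pmod 4.
\]
So all $m_k$ are integers of the same parity as $e(m)$. If they were odd, then $m^2=\sum m_k^2\equiv3\bmod8$, which \eqref{eq:L} excludes.
\end{proof}

\subsection{The Windmill locus}
Let $\zeta=e^{\pi\ii/3}$. On the Windmill locus the automorphism $\alpha(x,y)=(\zeta^3x,\zeta^4y)$ acts on the basis $\omega,y\omega$ of $\Omega(X)^-$ with eigenvalues $\zeta,\bar\zeta$. Hence $\Lambda$ is a free $\Z[\zeta]$-module of rank $2$, with $\zeta$ acting as $\alpha$. \emph{In this subsection complex scalars act on $\Lambda_\R$ through this module structure.} The form
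\[
H(a,b)=\langle a,\alpha b\rangle-\zeta\langle a,b\rangle
\]
is Hermitian with values in $\Z[\zeta]$. The lines $S$ and $K$ are orthogonal for $H$, and by the Riemann relations $H$ has opposite signs on them. We fix the sign of the intersection form so that $H$ is negative on $K$.

\begin{lemma}\label{lem:hermitian}
In a suitable $\Z[\zeta]$-basis of $\Lambda$, the form $H$ has matrix $\operatorname{diag}(2,-1)$.
\end{lemma}

\begin{proof}
The dual of $\Lambda$ for $H$ is $\Lambda^\vee$, so $\det H=-2$. As $2$ is not a norm from $\Q(\zeta)$, the form is anisotropic. Let $a\ne0$ minimise $m=|H(a,a)|$, and complete it to a basis $a,b$ with $|H(a,b)|^2\le m^2/3$. Then $2\ge m^2-m^2/3$, so $m=1$ and $H$ is $\operatorname{diag}(2,-1)$ or $\operatorname{diag}(1,-2)$. The second form represents $-1$, so it is equivalent to the first.
\end{proof}

Let $\DD$ be the disc of negative lines in $\CC^2$ for $\operatorname{diag}(2,-1)$. Let $\Delta$ be the unitary group of this form over $\Z[\zeta]$, taken modulo scalars. The special unitary group is the group $\MM^1$ of elements of determinant $1$ in
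\[
\MM=\left\{\begin{pmatrix}z&w\\2\bar w&\bar z\end{pmatrix}:z,w\in\Z[\zeta]\right\}.
\]
This ring has reduced discriminant $6$, so it is a maximal order in the quaternion algebra $\bigl(\frac{-3,2}{\Q}\bigr)$ of discriminant $6$. We put $\Gamma=\MM^1/\pm1$. The Shimura curve $\DD/\Gamma$ has Euler characteristic $-1/3$ and orbifold points of order $2$ and $3$ only \cite[Ch.~IV]{Vig80}. Determinants of unitary matrices run over all sixth roots of unity, and those of scalars over the cube roots. Hence $[\Delta:\Gamma]=2$.

A line $K\in\DD$ is a \emph{CM point of discriminant $\delta$} if the elements of $\MM$ preserving it form a quadratic order of discriminant $\delta$.

\begin{prop}\label{prop:windmill}
The group $\Delta$ is a $(2,6,6)$ triangle group. The map $(X,[\omega])\mapsto K$ is a bijection from the Windmill locus onto the complement of the two points of order $6$ in $\DD/\Delta$, and it sends the point with $n=6$ to the point of order $2$.

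A point of the Windmill locus lies on $W_D$ if and only if $K$ is a CM point whose discriminant $\delta$ satisfies
\begin{equation}\label{eq:delta}
3\mid\delta\text{ and }D=-\delta/3,\qquad\text{or}\qquad 3\nmid\delta\text{ and }D=-3\delta.
\end{equation}
\end{prop}

\begin{proof}
On the Windmill locus, \eqref{eq:normal} reads $y^3=-(x^2-u_1)(x^2-u_2)$ with $u_1\ne u_2$ both non-zero, and $\omega$ is a multiple of $\dd x/y^2$. The unordered pair $\{u_1,u_2\}$ is determined up to scale. We may take $u_1=-t$ and $u_2=1-t$. The locus is then parametrised bijectively by $\kappa=(2t-1)^2\in\CC\smallsetminus\{1\}$, and $n=6$ corresponds to $\kappa=0$. With $\xi=x^2+t$, the form $\omega$ is a constant multiple of
\[
\xi^{-2/3}(\xi-1)^{-2/3}(\xi-t)^{-1/2}\,\dd\xi.
\]

We now use the classical theory of the Schwarz map, see \cite{Yos97}. The periods of this form solve the hypergeometric equation with parameters $(\frac12,\frac56;\frac76)$. That equation is irreducible, so they span its solution space. Hence $t\mapsto K=\ker\omega$ is a Schwarz map, with exponent differences $\frac16,\frac16,\frac13$ at $t=0,1,\infty$. In the variable $\kappa$ the exponent differences are $\frac12,\frac16,\frac16$ at $0,1,\infty$. Its monodromy group $\Delta_0\subset\Delta$ is therefore a $(2,6,6)$ triangle group acting on a disc, and the map identifies the $\kappa$-sphere with the quotient of that disc by $\Delta_0$. The disc is $\DD$, because $\Delta_0$ preserves $\DD$ and the map takes values in $\DD$. Both $\DD/\Delta_0$ and $\DD/\Delta$ have Euler characteristic $-1/6$, so $\Delta_0=\Delta$. This proves the first part.

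The self-adjoint endomorphisms of $\Lambda$ that commute with $\alpha$ are the $H$-Hermitian matrices $\left(\begin{smallmatrix}t_1&w\\-2\bar w&t_2\end{smallmatrix}\right)$ with $t_1,t_2\in\Z$ and $w\in\Z[\zeta]$. The centraliser $L^\alpha$ of $\alpha$ in $L$ and the lattice $G=\{2g-\tr g:g\in\MM\}$ are thus
\[
L^\alpha=\left\{\begin{pmatrix}e&2w\\-4\bar w&-e\end{pmatrix}\right\},\qquad
G=\left\{\begin{pmatrix}e\sqrt{-3}&2w\\4\bar w&-e\sqrt{-3}\end{pmatrix}\right\},
\]
where $e\in\Z$ and $w\in\Z[\zeta]$. The determinant on $G$ is $3e^2-8|w|^2$, so
\[
G_0\coloneqq\sqrt{-3}\,L^\alpha=\{g\in G:3\mid\det g\}.
\]
Since $J$ commutes with $\alpha$, Lemma~\ref{lem:rm} says that the point lies on $W_D$ if and only if $\sqrt{-3D}\,J$ is primitive in $G_0$.

The elements of $\MM\otimes\R$ that preserve $K$ form $\R+\R\sqrt{-3}\,J$. As in Lemma~\ref{lem:rm}, it follows that $K$ is a CM point of discriminant $\delta$ if and only if $\sqrt\delta\,J$ is primitive in $G$. This vector has determinant $-\delta$. The primitive vector of $G_0$ on the same ray is therefore $\sqrt\delta\,J$ if $3\mid\delta$, and $3\sqrt\delta\,J$ otherwise. This gives \eqref{eq:delta}.
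\end{proof}

\section{Orbifold points in \texorpdfstring{$W_D$}{W\_D}}\label{sec:count}

We can now count. By Proposition~\ref{prop:orders}, the two theorems of this section together prove Theorem~\ref{thm:main}.

\subsection{Points of order 2 and 4}

\begin{theorem}\label{thm:order2}
The point with $n=4$ lies on $W_8$ and the point with $n=6$ lies on $W_{12}$. Neither curve has another point of even order. For $D>12$, the number $e_2(W)$ is as stated in Theorem~\ref{thm:main}.
\end{theorem}

We use Gauss's theorem \cite[Ch.~4]{Gro85}. For $m>3$, the number of primitive vectors $(a,b,c)\in\Z^3$ with $a^2+b^2+c^2=m$ is $12h(-4m)$ if $m\equiv1,2\bmod4$, it is $24h(-m)$ if $m\equiv3\bmod8$, and it is zero otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:order2}]
By Proposition~\ref{prop:clover}, the points of even order on $W_D$ correspond to the $\mathfrak S_4$-orbits of primitive vectors with $a^2+b^2+c^2=D/4$ that do not lie on a coordinate axis. There are none for odd $D$, and $W_D$ is connected for even $D$. The primitive vectors with non-trivial stabiliser form the orbits of $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. These are all the solutions for $D=4$, $8$ and $12$, and the last two have stabilisers of order $2$ and $3$. For $D>12$ the action is free, so we divide Gauss's count by $24$.
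\end{proof}

\begin{rem}
In \cite[Thm.~1.1]{TZ18} the count is written in terms of triples with $a^2+b^2+c^2=D$ and $\gcd(a,b,c,f_0)=1$, where $f_0$ is the conductor of $D$. For even $f_0$ this condition should be read as $\gcd(a,b,c)=2$. The value $e_2=1$ tabulated there for $D=20$ agrees with this reading.
\end{rem}

\subsection{Points of order 3 and 6}

\begin{theorem}\label{thm:order3}
The curve $W_8$ has one point of order $3$ and $W_{12}$ has none. For $D>12$, the number $e_3(W)$ is as stated in Theorem~\ref{thm:main}.
\end{theorem}

Let $\epsilon_p(\delta)=1$ if $p$ divides the conductor of $\delta$, and let $\epsilon_p(\delta)$ be the Kronecker symbol $\bigl(\frac\delta p\bigr)$ otherwise. By Eichler's theorem \cite[\S III.5]{Vig80}, the order of discriminant $\delta<0$ has
\begin{equation}\label{eq:eichler}
h(\delta)\,(1-\epsilon_2(\delta))\,(1-\epsilon_3(\delta))
\end{equation}
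optimal embeddings into $\MM$ up to conjugation by $\MM^\times$, and twice as many up to conjugation by $\MM^1$. Each CM point accounts for two of the latter classes, exchanged by complex conjugation of the order. So \eqref{eq:eichler} is the number of CM points of discriminant $\delta$ on $\DD/\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:order3}]
As $\Gamma$ has no element of order $6$, the double cover $\DD/\Gamma\to\DD/\Delta$ is branched over both points of order $6$. The number of branch points is even, so it is not branched over the point of order $2$. Over the points of order $6$ lie CM points of discriminant $-3$, which correspond to $D=1$ in \eqref{eq:delta}. By Proposition~\ref{prop:windmill}, the number of points of $W_D$ on the Windmill locus is therefore half of \eqref{eq:eichler}, summed over the $\delta$ that satisfy \eqref{eq:delta}.

If $9\mid\delta$, then $3$ divides the conductor and \eqref{eq:eichler} vanishes. This leaves $\delta=-3D$ when $3\nmid D$, it leaves $\delta=-D/3$ when $D\equiv3,6\bmod9$, and it leaves nothing when $9\mid D$. For these $\delta$,
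\[
1-\epsilon_3(\delta)=\begin{cases}1,&3\nmid D,\\2,&D\equiv3\bmod9,\\0,&D\equiv6\bmod9,\end{cases}
\qquad
1-\epsilon_2(\delta)=\begin{cases}2,&D\equiv1\bmod8,\\1,&D\equiv8,12\bmod16,\\0,&D\equiv0,4\bmod16.\end{cases}
\]
For the second formula, note that $\delta\equiv5\bmod8$ if $D\equiv1\bmod8$, and that $\delta/4\equiv D/4\bmod4$ if $D$ is even.

For $D=12$ we find $h(-4)=1$ point, which is the point of order $6$. For all other $D$ the points have order $3$, and for $D=8$ there is $h(-24)/2=1$ of them. If $D$ is even, $W_D$ is connected and the formula follows. If $D$ is odd, the two components have equally many points of order $3$ by Theorem~\ref{thm:duality}, which cancels the factor $1-\epsilon_2(\delta)=2$.
\end{proof}

\section{Flat geometry for square discriminants}\label{sec:squares}

In this section we prove Theorem~\ref{thm:euler}. We call $(X,\omega)\in\Prym$ an \emph{origami of degree $n$} if its periods lie in $\Z[\ii]$ and its area is $n$. It is \emph{reduced} if the periods generate $\Z[\ii]$. The $\GL_2^+(\R)$-orbit of an origami contains exactly one $\SL_2(\Z)$-orbit of reduced origamis, and their Veech groups lie in $\SL_2(\Z)$ and contain $-1$. If this orbit has $\mu$ elements, the Teichmüller curve has Euler characteristic $-\mu/6$.

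\begin{prop}\label{prop:count}
For $n\ge3$, the number of reduced origamis of degree $n$ in $\Prym$ is
\[
N^*(n)=\tfrac5{24}\bigl((n-3)\varphi_2(n)+2(n-6)\varphi_2(n/2)\bigr),
\]
where $\varphi_2(n/2)=0$ for odd $n$.
\end{prop}

\subsection{Cylinder decompositions}\label{subsec:cyl}
The possible horizontal cylinder decompositions were found in \cite[\S3]{LN14}. Since we need exact multiplicities, we derive the list again.

The horizontal saddle connections project to a ribbon graph in the torus $X/\rho$ with one vertex of valence $5$. A pair of saddle connections exchanged by $\rho$ gives a loop. An invariant one contains a fixed point and gives a leg. We label each edge by the length of the corresponding saddle connection in $X$. In the complement of the graph, a pair of exchanged cylinders gives an annulus. An invariant cylinder contains two fixed points and gives a disc. The genus of the graph and the number of annuli add up to $1$. Since $\rho$ has three fixed points other than $P$, there is at most one disc.

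Suppose there is a disc. Then there are two loops $a,b$ and one leg $p$. Number the four other half-edges counterclockwise, starting from the leg. They can be paired in three ways.
\begin{itemize}
\item $(12)(34)$. The boundaries have lengths $a$, $b$ and $a+b+p$. The annulus must join the first two.
\item $(23)(14)$. The boundaries have lengths $a$, $a+b$ and $b+p$. The annulus joins the third to the second or to the first.
\item $(13)(24)$. The graph has genus $1$. We get \emph{one cylinder}, of circumference $2a+2b+p$.
\end{itemize}
In the first two cases we get \emph{three cylinders}: an invariant one of circumference $w_1$ and a pair of circumference $w_2$. The three gluings give
\[
(w_1,w_2)=(2a+p,a),\qquad(a,a+b),\qquad(2b+p,b+p).
\]
So each pair of positive integers with $w_1\notin\{w_2,2w_2\}$ arises from exactly one diagram with integral lengths.

Suppose there is no disc. Then there are one loop $a$ and three legs. The two boundaries have equal length, so the loop separates two legs $p,p'$ from a leg $p+p'$. We get \emph{two cylinders}, of circumference $a+p+p'$.

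None of these graphs has a rotational symmetry. An origami is therefore uniquely specified by a diagram with integral lengths, together with a positive integral height and a twist in $\Z/w\Z$ for each $\rho$-orbit of cylinders of circumference $w$. All such choices occur.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $N(n)$ be the number of all origamis of degree $n$ in $\Prym$, and let $\sigma_k(n)=\sum_{m\mid n}m^k$. We abbreviate $\sigma_k=\sigma_k(n)$ and $\sigma_k'=\sigma_k(n/2)$, the latter being zero for odd $n$.

The number of origamis with three cylinders is the sum of $w_1w_2$ over the positive solutions of $w_1h_1+2w_2h_2=n$ with $w_1\notin\{w_2,2w_2\}$. Without this restriction the sum is, by \cite[Thm.~2]{HOSW02},
\[
\sum_{m_1+2m_2=n}\sigma_1(m_1)\sigma_1(m_2)=\tfrac1{24}\bigl(2\sigma_3+(1-3n)\sigma_1+8\sigma_3'+(1-6n)\sigma_1'\bigr).
\]
From it we subtract the terms with $w_1=w_2$ and with $w_1=2w_2$, which are
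\begin{align*}
\sum_{w\mid n}w^2\Bigl\lfloor\frac{n/w-1}2\Bigr\rfloor&=\tfrac12(n\sigma_1-\sigma_2-\sigma_2'),\\
\sum_{2w\mid n}2w^2\Bigl(\frac n{2w}-1\Bigr)&=n\sigma_1'-2\sigma_2'.
\end{align*}
The origamis with one and with two cylinders contribute
\begin{align*}
\sum_{w\mid n}w\binom{\lfloor(w-1)/2\rfloor}2&=\tfrac18(\sigma_3-4\sigma_2+3\sigma_1)+\tfrac54\sigma_1'-\sigma_2',\\
\sum_{2w\mid n}w\binom{w-1}2&=\tfrac12(\sigma_3'-3\sigma_2'+2\sigma_1').
\end{align*}
Altogether,
\[
N(n)=\tfrac5{24}\bigl(\sigma_3-3n\sigma_1+2\sigma_1+4\sigma_3'-6n\sigma_1'+11\sigma_1'\bigr).
\]

Since $\Z[\ii]$ has $\sigma_1(m)$ sublattices of index $m$, the function $N$ is the Dirichlet convolution of $\sigma_1$ and $N^*$. Convolution with the inverse of $\sigma_1$ sends $\sigma_3(n)$ to $n\varphi_2(n)$, sends $n\sigma_1(n)$ to $\varphi_2(n)$, and sends $\sigma_1$ to the indicator function of $1$. The same holds with $n/2$ in place of $n$, and the formula follows.
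\end{proof}

\subsection{The Euler characteristic}
The next lemma is essentially in \cite{LN14}. We include a proof.

\begin{lemma}\label{lem:degree}
Every component of $\Omega W_{d^2}$ contains an origami. A reduced origami of degree $n$ has discriminant $n^2$, unless all fixed points of $\rho$ are vertices of squares. In that case $n\equiv2\bmod4$ and the discriminant is $n^2/4$. For odd $d$, the reduced origamis of the two components of $\Omega W_{d^2}$ have degree $d$ and $2d$, respectively.
\end{lemma}

\begin{proof}
If $D$ is a square, then $J$ and $K$ are rational, so $\omega(\Lambda)$ is a lattice in $\CC$. It contains $\omega((1-\rho)H_1(X,\Z))=2\omega(H_1(X,\Z))$. This gives the first claim.

For a reduced origami let $\pi\colon X\to\CC/\Z[\ii]$ be the cover with $\pi(P)=0$. The map $\pi_*$ is surjective on homology, so its adjoint $\pi^*$ embeds $\Z[\ii]$ as a primitive sublattice of $\Lambda$. On $\Lambda$ we have $\pi^*\pi_*=n(1+J)/2$. Hence $R(X,\omega)$ is generated by $\pi^*\pi_*/k$, where $k$ is the largest integer with $\pi_*\Lambda\subset k\Z[\ii]$, and the discriminant is $(n/k)^2$. As $\pi_*\Lambda\supset2\Z[\ii]$, we have $k\le2$. By Lemma~\ref{lem:generators}, $k=2$ if and only if $\pi$ sends all fixed points of $\rho$ to $0$.

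If $k=2$, then $\pi^*\Z[\ii]$ lies in $2\Lambda^\vee$. Being primitive in $\Lambda$, it surjects onto $2\Lambda^\vee/2\Lambda$. Thus $n=\langle\pi^*1,\pi^*\ii\rangle\equiv\langle a_2,b_2\rangle=2\bmod4$.

Finally, let $d=n/k$ be odd, so that $(1+dJ)/2=(1-d)/2+\pi^*\pi_*/k$. If $k=2$, the last term vanishes on $\Lambda/2\Lambda^\vee$. If $k=1$ it does not, because it multiplies $\pi^*1\notin2\Lambda^\vee$ by $d$. So $k$ is determined by the spin, and both values occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
By Theorem~\ref{thm:duality}, all components of $W_{d^2}$ have the same Euler characteristic $-\mu_d/6$. We set $\mu_3=0$, which equals $N^*(3)$. We now apply Lemma~\ref{lem:degree} and Proposition~\ref{prop:count}.

If $d$ is odd, then $\mu_d=N^*(d)=\frac5{24}(d-3)\varphi_2(d)$. If $4\mid d$, then $\varphi_2(d/2)=\varphi_2(d)/4$ and $\mu_d=N^*(d)=\frac5{16}(d-4)\varphi_2(d)$. If $d\equiv2\bmod4$, then $\varphi_2(d/2)=\varphi_2(d)/3$ and
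\[
\mu_d=N^*(d)-\mu_{d/2}=\frac5{24}\Bigl(d-3+\frac{2(d-6)}3-\frac{d-6}6\Bigr)\varphi_2(d)=\frac5{16}(d-4)\varphi_2(d).\qedhere
\]
\end{proof}

\subsection{Cusps}
To evaluate \eqref{eq:genus} we recall the number of cusps, which is due to Lanneau and Nguyen \cite[App.~C]{LN14}. Consider the integral tuples $(w,h,t,e)$ with
\[
w,h>0,\qquad0\le t<\gcd(w,h),\qquad\gcd(w,h,t,e)=1,\qquad d^2=e^2+8wh,
\]
and put $\lambda=(e+d)/2$. Let $A_d$ be the number of tuples with $\lambda<w$, and let $B_d$ be the number with $w<\lambda<2w$. Then $W_{d^2}$ has $2A_d+B_d$ cusps with three cylinders.

The other cusps can be read off from \S\ref{subsec:cyl}. Let $s_d$ be the number of pairs of positive integers with $2(a+b)<d$ and $\gcd(a,b,d)=1$. A reduced origami with one or two cylinders has height $1$, so each choice of coprime lengths gives one cusp. By Lemma~\ref{lem:degree}, there are $s_d$ cusps with one cylinder. There are also $s_d$ with two cylinders: they correspond to the pairs $(p/2,p'/2)$ if $d$ is odd and to the pairs $(p,p')$ if $d$ is even. Hence
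\begin{equation}\label{eq:cusps}
C(W_{d^2})=2A_d+B_d+2s_d.
\end{equation}
For odd $d$, each component carries half of the cusps, by Theorem~\ref{thm:duality}.

\section{Examples}\label{sec:examples}

\noindent{\bf Example 1} (non-square $D$). From $h(-51)=2$ we get one point of order $3$ on each component of $W_{17}$. For $D=88$ we get $e_2=h(-88)/2=1$ and $e_3=h(-264)/2=4$. For $D=120$ we get $e_2=h(-120)/2=2$ and $e_3=h(-40)=2$. These values agree with the table in \cite{TZ18}.

\medskip

\noindent{\bf Example 2} ($W_{25}$). One component is generated by origamis with five squares and the other by origamis with ten squares. The two are isomorphic. Each has Euler characteristic $-5/3$, three cusps and $h(-75)/2=1$ point of order $3$, hence genus zero.

\medskip

\noindent{\bf Example 3} (square $D$). For $D=d^2$ with $d\ge5$, the class numbers in Theorem~\ref{thm:main} belong to orders in $\Q(\ii)$ and $\Q(\zeta)$. Each component $W$ therefore has
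\begin{align*}
e_2(W)&=\frac d8\prod_{p\mid d}\Bigl(1-\Bigl(\frac{-4}p\Bigr)\frac1p\Bigr)&&\text{if }d\equiv2\bmod4,\\
e_3(W)&=\frac d6\prod_{p\mid d}\Bigl(1-\Bigl(\frac{-3}p\Bigr)\frac1p\Bigr)&&\text{if }\gcd(d,6)=1,
\end{align*}
and no other orbifold points. With Theorem~\ref{thm:euler}, \eqref{eq:cusps} and \eqref{eq:genus} we obtain Table~\ref{tab:squares}.

\begin{table}[ht]
\centering
\begin{tabular}{r|r|r|r|r|r}
$D$&$\chi$&$C$&$g$&$e_2$&$e_3$\\\hline
25&$-5/3$&3&0&0&1\\
36&$-5/2$&4&0&1&0\\
49&$-20/3$&8&0&0&1\\
64&$-10$&12&0&0&0\\
81&$-15$&15&1&0&0
\end{tabular}
\qquad
\begin{tabular}{r|r|r|r|r|r}
$D$&$\chi$&$C$&$g$&$e_2$&$e_3$\\\hline
100&$-45/2$&22&1&1&0\\
121&$-100/3$&28&3&0&2\\
144&$-40$&32&5&0&0\\
169&$-175/3$&41&9&0&2\\
196&$-75$&52&12&2&0
\end{tabular}
\medskip
\caption{Invariants of a component of $W_D$ for the first ten square discriminants.}\label{tab:squares}
\end{table}

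\end{document}
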